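\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Kerr's bound for incomplete Gauss sums]
{A short proof of Kerr's bound for incomplete Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kerr's bound for incomplete Gauss sums of degree $k$
modulo a prime $q$. We apply Vinogradov's method while keeping track of only
the two leading coefficients of the shifted polynomial, which removes the need
for Kerr's estimates for two systems of congruences. The argument applies to
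every polynomial of degree $k$ modulo $q$, and it reduces the factor
$q^{1/(k-2)^{1/2}}$ in Kerr's bound to $q^{1/k}$.
\end{abstract}

\maketitle

\section{Introduction}

Write $e(z)=e^{2\pi iz}$ and $e_q(z)=e(z/q)$. Many arithmetic questions, of
which Waring's problem is the classical example, call for cancellation in sums
\begin{equation}
\label{eq:S}
S=\sum_{M<n\le M+N}e_q(f(n)),
\end{equation}
where $f\in\Z[X]$ has degree $k\ge3$ and leading coefficient $a$ coprime to
$q$. An account of the standard methods may be found in~\cite[Chapter~8]{IK}.
When $f(X)=aX^k$ one calls $S$ an incomplete Gauss sum. Throughout, $q$ is
prime and $1\le N\le q$. We denote by $\eps$ an arbitrary positive number, and
implied constants depend at most on $k$ and $\eps$.

For long sums, completion and Weil's theorem give $S\ll q^{1/2}\log q$. This
says nothing when $N\le q^{1/2}$, and for large $k$ one then turns to
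Vinogradov's method. Let $J_{r,k}(V)$ be the number of integer solutions of
$$
v_1^j+\dots+v_r^j=w_1^j+\dots+w_r^j,\qquad j=1,\dots,k,
$$
with $1\le v_i,w_i\le V$. The sharp form of Vinogradov's mean value theorem,
due to Wooley~\cite{WoCubic} for $k=3$ and to Bourgain, Demeter and
Guth~\cite{BDG} for $k\ge4$, states that
\begin{equation}
\label{eq:VMVT}
J_{r,k}(V)\ll V^{r+\eps}\qquad\text{for}\quad r=\frac{k(k+1)}{2}.
\end{equation}
The usual passage from mean values to individual sums leads to
\begin{equation}
\label{eq:standard}
S\ll N^{1-1/(k(k-1))+\eps},\qquad q^{1/(k-1)}\le N\le q.
\end{equation}
Hu~\cite{Hu} has recently shown that~\eqref{eq:standard} holds for all
$N\le q$ once $q^{1/k}N^\eps$ is added to its right side. For Gauss sums,
Kerr~\cite{Ke} found a more efficient use of~\eqref{eq:VMVT}. His bound, stated
as Corollary~\ref{cor:Kerr} below, almost doubles the saving in the exponent
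of~\eqref{eq:standard} when $\log N/\log q$ is large compared with $k^{-1/2}$.

Kerr replaces $n$ by $n+uv$, controls the ends of the interval by induction on
$N$, and arrives at two systems of congruences. One is a version of
Vinogradov's system modulo $q$. The other has $4\lfloor k/2\rfloor$ variables,
and he treats it by a second induction, using Vandermonde determinants and a
bound for the number of solutions of $n_1u_1\equiv n_2u_2\pmod q$.

The purpose of this paper is to give a simpler proof, which also yields a
stronger bound. We use the same shift, but restrict $v$ to a range of length
about $q^{1/k}$, so short that congruences between power sums are equalities.
We then observe that the two leading coefficients of $f(n+uv)$, as a polynomial
in $v$ modulo $q$, already determine $(n,u)$ up to $O(1)$ choices. It therefore
suffices to average over these two coefficients and take the worst case for the
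others, and this average is estimated by orthogonality. No induction is needed.
The only result we quote is~\eqref{eq:VMVT}, which Kerr also quotes and applies
with the same value of $r$.

The individual devices are known. Shifts by products go back to Vinogradov and
Korobov, see~\cite[Section~8.5]{IK}, and~\cite{Bo,Pa,WoWeyl} for related work
on Weyl sums. We handle the ends of the interval by a Fourier integral, as
Friedlander and Iwaniec~\cite{FI} and Fouvry and Michel~\cite{FM} do. Weyl sums
maximised over some of their coefficients are studied by Wooley~\cite{WoPert}
and by Chen and Shparlinski~\cite{CS}, and Heath-Brown~\cite{HB} uses two
leading Taylor coefficients to separate the shifts of a smooth phase. Our
Lemma~\ref{lem:count} is the elementary remark with which Kerr begins his
second induction, the case $\ell=1$ of~\cite[Lemma~5]{Ke}.

\section{Main Results}

We prove the following estimate.

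\begin{theorem}
\label{thm:main}
Let $q$ be prime and let $f\in\Z[X]$ have degree $k\ge3$ and leading
coefficient coprime to $q$. For all integers $M$ and $N$ with $1\le N\le q$,
$$
\sum_{M<n\le M+N}e_q(f(n))\ll
\left(\frac{q^{1/k}}{N}\right)^{2/(k(k+1))}Nq^{\eps}.
$$
\end{theorem}

For $k\ge3$ we have $1/k<1/(k-2)^{1/2}$ and $1/2+1/(k^{1/2}+1)<1$. Hence the
case $f(X)=aX^k$ contains the whole of~\cite[Theorem~1]{Ke}.

\begin{cor}[Kerr]
\label{cor:Kerr}
Fix $k\ge3$. Uniformly over primes $q$ and integers $a,M,N$ with $(a,q)=1$ and
$1\le N\le q^{1/2+1/(k^{1/2}+1)}$,
$$
\left|\sum_{M<n\le M+N}e_q(an^k)\right|\le
\left(\frac{q^{1/(k-2)^{1/2}}}{N}\right)^{2/(k(k+1))}Nq^{o(1)}.
$$
\end{cor}

For large $k$, Theorem~\ref{thm:main} has a better exponent
than~\eqref{eq:standard} as soon as
$$
\frac{\log N}{\log q}>\frac{2(k-1)}{k(k-3)}=\frac2k+O(k^{-2}),
$$
whereas the corresponding threshold for Corollary~\ref{cor:Kerr} is
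$2k^{-1/2}+O(k^{-3/2})$. No smaller power of $q$ can replace $q^{1/k}$
throughout the range of Theorem~\ref{thm:main}, since for $f(X)=X^k$, $M=0$ and
$N=\lfloor(q/6)^{1/k}\rfloor$ every term of the sum has real part at
least~$1/2$.

\section{Preliminary results}

From now on we put
\begin{equation}
\label{eq:rV}
r=\frac{k(k+1)}{2},\qquad V=\left\lfloor (q/r)^{1/k}\right\rfloor.
\end{equation}
Theorem~\ref{thm:main} is trivial for bounded $q$, so we assume $q\ge 2^kr$.
In particular $q>k$ and $V\ge2$. For residues $x,y$ modulo $q$ define
$$
T(x,y)=\sup_{g}\left|\sum_{1\le v\le V}e_q(xv^k+yv^{k-1})\,e(g(v))\right|,
$$
the supremum being over all $g\in\R[X]$ of degree at most $k-2$.

\begin{lemma}
\label{lem:mean}
We have
$$
\sum_{x,y=0}^{q-1}T(x,y)^{2r}\ll V^{2r+1+\eps}.
$$
\end{lemma}

\begin{proof}
For $\bv\in\{1,\dots,V\}^r$ write $s_j(\bv)=v_1^j+\dots+v_r^j$, so that
\begin{equation}
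\label{eq:size}
1\le s_j(\bv)\le rV^j\le q,\qquad j=1,\dots,k.
\end{equation}
Sort the tuples $\bv$ into classes $\cC$ according to the values of
$s_1(\bv),\dots,s_{k-2}(\bv)$. By~\eqref{eq:size}, the number $L$ of classes
satisfies
$$
L\ll V^{1+2+\dots+(k-2)}=V^{r-2k+1}.
$$
If $g$ has degree at most $k-2$, then $g(v_1)+\dots+g(v_r)$ is constant on each
class. Expanding the $r$-th power of the sum over $v$ and using the triangle
inequality, we obtain a bound independent of $g$, namely
$$
T(x,y)^r\le\sum_{\cC}
\left|\sum_{\bv\in\cC}e_q\bigl(xs_k(\bv)+ys_{k-1}(\bv)\bigr)\right|.
$$
The Cauchy--Schwarz inequality now gives
$$
\sum_{x,y=0}^{q-1}T(x,y)^{2r}\le L\sum_{\cC}\sum_{x,y=0}^{q-1}
\left|\sum_{\bv\in\cC}e_q\bigl(xs_k(\bv)+ys_{k-1}(\bv)\bigr)\right|^2.
$$
By orthogonality, the right side is $Lq^2$ times the number of pairs
$(\bv,\bw)$ which lie in a common class and satisfy
$$
s_j(\bv)\equiv s_j(\bw)\pmod q,\qquad j=k-1,\,k.
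$$
By~\eqref{eq:size} these congruences are equalities, so the number of pairs is
exactly $J_{r,k}(V)$. Since $q\ll V^k$, it follows from~\eqref{eq:VMVT} that
\[
\sum_{x,y=0}^{q-1}T(x,y)^{2r}\ll V^{r-2k+1}\cdot V^{2k}\cdot V^{r+\eps}
=V^{2r+1+\eps}.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:count}
Let $a,b,x,y$ be integers with $(a,q)=1$. If $1\le u<q$ and $n$ runs over at
most $2q$ consecutive integers, then at most $2k$ pairs $(n,u)$ satisfy
$$
au^k\equiv x\pmod q\qquad\text{and}\qquad (kan+b)u^{k-1}\equiv y\pmod q.
$$
\end{lemma}

\begin{proof}
As $q$ is prime, the first congruence has at most $k$ solutions $u$. For each
of them $kau^{k-1}$ is invertible modulo $q$, because $q>k$. So the second
congruence determines $n$ modulo $q$, leaving at most two values.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $S$ be the sum~\eqref{eq:S}, write $f(X)=aX^k+bX^{k-1}+\cdots$, and let $r$
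and $V$ be given by~\eqref{eq:rV}. We may suppose $N\ge q^{1/k}$, since
otherwise the bound $|S|\le N$ suffices. Thus $2\le V\le N\le q$, and the
integer $U=\lfloor N/V\rfloor$ satisfies
$$
1\le U<q,\qquad N/2\le UV\le N.
$$

Put $D(\alpha)=\sum_{M<h\le M+N}e(-\alpha h)$. For an integer $m$, the integral
$\int_0^1D(\alpha)e(\alpha m)\,d\alpha$ equals $1$ if $M<m\le M+N$ and vanishes
otherwise. Summing the geometric series gives
$|D(\alpha)|\le\min\{N,|\sin\pi\alpha|^{-1}\}$, and hence
\begin{equation}
\label{eq:L1}
\int_0^1|D(\alpha)|\,d\alpha\ll\log q.
\end{equation}

Let $1\le u\le U$ and $1\le v\le V$. Since $uv\le N$, the numbers $n+uv$ with
$M-N<n\le M+N$ include each integer of $(M,M+N]$ exactly once. Therefore
\begin{equation}
\label{eq:shift}
S=\int_0^1D(\alpha)\sum_{M-N<n\le M+N}
e_q(f(n+uv))\,e(\alpha(n+uv))\,d\alpha.
\end{equation}
As a polynomial in $v$,
$$
f(n+uv)=au^kv^k+(kan+b)u^{k-1}v^{k-1}+(\text{terms of degree at most }k-2),
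$$
while $\alpha(n+uv)$ has degree at most $1\le k-2$. Summing~\eqref{eq:shift}
over $u$ and $v$, bounding the sum over $v$ by the definition of $T$ and
using~\eqref{eq:L1}, we find that
\begin{equation}
\label{eq:SW}
S\ll\frac{W\log q}{UV},
\end{equation}
where
$$
W=\sum_{1\le u\le U}\ \sum_{M-N<n\le M+N}T\bigl(au^k,(kan+b)u^{k-1}\bigr).
$$

The sum $W$ has $2NU$ terms, and by Lemma~\ref{lem:count} each pair of residues
$(x,y)$ occurs at most $2k$ times as the argument of $T$. H\"older's inequality
and Lemma~\ref{lem:mean} give
$$
W^{2r}\le(2NU)^{2r-1}\cdot2k\sum_{x,y=0}^{q-1}T(x,y)^{2r}
\ll(NU)^{2r-1}V^{2r+1+\eps}.
$$
We insert this in~\eqref{eq:SW}. As $U\ge N/(2V)$ and $V\le q^{1/k}$, we obtain
$$
S\ll\left(\frac{V}{NU}\right)^{1/(2r)}Nq^{\eps}
\ll\left(\frac{V}{N}\right)^{1/r}Nq^{\eps}
\le\left(\frac{q^{1/k}}{N}\right)^{2/(k(k+1))}Nq^{\eps},
$$
which completes the proof. \qed

\end{document}
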